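\documentclass[11pt]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{cite}
\allowdisplaybreaks[4]
\newtheorem{lm}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{exmp}{Example}
\newtheorem{rem}{Remark}[section]
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\numberwithin{equation}{section}

\title{\bf The center problem for nonsmooth Li\'enard systems: Conformal welding and the exact range of Cherkas' criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Cherkas, a monodromic equilibrium of an analytic Li\'enard system $\dot x=y-F(x)$, $\dot y=-g(x)$ is a center exactly when $F$ takes equal values at points of equal potential.
We determine when this criterion remains true for $F$ locally Lipschitz off the origin and $g$ piecewise continuous.
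It holds, on the whole period annulus, for Lipschitz systems with subcritical damping on one side of the equilibrium.
In particular, $\ddot x+f(x)\dot x+x=0$ with continuous $f$ has a center if and only if $f$ is odd near $0$.
At critical damping the criterion fails, even for $C^\infty$ systems.
In general, one half of the system forces the symmetry if and only if it has a single complex separatrix.
We also show that every increasing analytic map of an interval $(0,P)$ tending to $0$ at $0$ occurs as a Poincar\'e map.
The proofs identify the half-return map with the conformal welding of a Loewner chain.
\end{abstract}

\section{Introduction and main results}

Relays, elastic stops and buckled structures lead to oscillators whose coefficients have corners or jumps.
A typical case is the discontinuous limit of the SD oscillator of Cao et al. \cite{Cao06}. With van der Pol damping and a constant load it reads
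\begin{equation}\label{SD}
\ddot x+\delta(x^2+b)\dot x+x-{\rm sgn}(x)-a=0,
\end{equation}
and its limit cycles for $a>1$ were recently studied by Cen, Chen, Tang and Wang \cite{CCTW}.
Work of this kind rests on the Poincar\'e map of a Li\'enard system, and the most basic question about that map is when it equals the identity.
For analytic systems the answer is classical.
It is obtained from power series at the equilibrium, which need not exist for a nonsmooth system and which see nothing beyond the first switching line.

Consider the Li\'enard form
\begin{equation}\label{L}
\dot x=y-F(x),\qquad \dot y=-g(x)
\end{equation}
of $\ddot x+f(x)\dot x+g(x)=0$, where $f=F'$ and $x$ ranges over an open interval $I\ni0$. We assume throughout:
\begin{description}
\item[(H)] $F$ is continuous on $I$ and locally Lipschitz on $I\setminus\{0\}$, and $F(0)=0$. The function $g$ is piecewise continuous, $xg(x)>0$ for $x\ne0$, and the one-sided limits of $g$ at points $x\neq0$ are nonzero.
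\end{description}
Solutions are taken in the sense of Filippov. The origin $O$ is a {\it center} if every point of a punctured neighborhood lies on a closed orbit avoiding $O$.
Let $G(x)=\int_0^xg$, and let $x_-(z)\le0\le x_+(z)$ be the two inverse branches of $G$. The {\it profiles} of \eqref{L} are $W_\pm(z)=F(x_\pm(z))$. Cherkas' condition is
\begin{equation}\label{C}
W_+=W_-,\quad\mbox{that is,}\quad F(x_1)=F(x_2)\ \mbox{ whenever }\ G(x_1)=G(x_2).
\end{equation}

If orbits turn around $O$, then \eqref{C} gives a center by symmetry.
The sufficient conditions for continuous systems in \cite{Op,HY,YZ} follow this line, which goes back to Filippov \cite{Fil}.
Necessity was proved by Cherkas \cite{Ch} for analytic systems, and Christopher \cite{Chr} put it in algebraic form for polynomials.
Later work treats degenerate and global polynomial centers \cite{CLZ,Zh}, and analytic pieces joined along a switching line \cite{CPG,CLY}.
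To our knowledge, necessity has not been decided without analyticity, even for $g(x)=x$ and $F\in C^\infty$.

\begin{thm}\label{mr1}
Suppose that for one of the two profiles the function $V(u)=W_\pm(u^2/2)$ is Lipschitz on some interval $[0,u_0]$ and
\[
\limsup_{u\to0^+}|V(u)|/u<2.
\]
Then $O$ is a center of system \eqref{L} if and only if \eqref{C} holds near $0$.
More precisely, let both profiles be defined on $[0,T]$. The orbits through the points $(x,F(x))$ with $0<G(x)\le T$ are all closed if and only if $W_+=W_-$ on $[0,T]$.
\end{thm}

The constant $2$ is critical damping. The hypothesis concerns only one side of an arbitrarily small neighborhood of $O$, while the conclusion holds across all switching lines.

To state the general answer, note that in the half plane $\pm x>0$ the orbits of \eqref{L} solve
\begin{equation}\label{LE}
\frac{\mathrm{d}w}{\mathrm{d}z}=-\frac{1}{w-W(z)}
\end{equation}
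with $z=G(x)$, $w=y$ and $W=W_\pm$.
A profile is {\it monodromic} if every orbit crossing the curve $y=F(x)$ in its half plane meets both the positive and the negative $y$-axis.
A {\it complex separatrix} of $W$ is a solution of \eqref{LE} for $z>0$ which takes values in the upper half plane $\HH$ and tends to $0$ as $z\to0$.
For a linear focus it is a complex eigendirection.

\begin{cor}\label{cor1}
In cases {\bf (a)} and {\bf (b)}, $O$ is a center if and only if \eqref{C} holds near $0$.
\begin{description}
\item[(a)] $F\in C^1$, $g$ is continuous and $g'(0)>0$. In particular, for continuous $f$ the equation $\ddot x+f(x)\dot x+x=0$ has a center if and only if $f$ is odd near $0$.
\item[(b)] $F$ is Lipschitz, and $g(0^+)>0$ or $g(0^-)<0$.
\item[(c)] If $F$ and $g$ are $C^\infty$ up to $0$ on one side, and $g$ is not flat there, then $O$ is a center if and only if that profile is monodromic and \eqref{C} holds near $0$.
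\end{description}
\end{cor}

\begin{thm}\label{mr2}
Let $W_+$ be monodromic. Then it has at least one complex separatrix.
\begin{description}
\item[(a)] If it has exactly one, the conclusions of Theorem \ref{mr1} hold, whatever $F$ and $g$ are on $x<0$.
\item[(b)] If it has more than one, then $F$ can be redefined on a left neighborhood of $0$ so that $O$ is a center and \eqref{C} fails in every neighborhood of $0$.
\end{description}
\end{thm}

Case {\bf (b)} does occur. So the constant $2$ in Theorem \ref{mr1} is sharp, and the non-flatness in Corollary \ref{cor1} {\bf (c)} is needed.

\begin{thm}\label{mr3}
In each of the following classes there is a system \eqref{L} with a center at $O$ for which \eqref{C} fails in every neighborhood of $0$:
\begin{description}
\item[(a)] $g(x)=x$, $f$ is $C^\infty$ for $x\ne0$, and $f(0^\pm)=\pm2$;
\item[(b)] $g(x)=(k+1)x^{2k+1}$ and $F\in C^k$, for any given $k\ge1$;
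\item[(c)] $F,g\in C^\infty$.
\end{description}
\end{thm}

These results describe when a half-return map determines its profile. The last theorem is the corresponding existence statement.

\begin{thm}\label{mr4}
Let $\Pi$ be real analytic on $(0,P)$ with $\Pi'>0$ and $\Pi(0^+)=0$, and let $0<P_1<P$.
There is a system \eqref{L} with $g(x)=x$, $F=0$ for $x\le0$ and $F$ analytic for $x>0$, whose Poincar\'e map on the segment $0<y\le P_1$ of the $y$-axis is $\Pi$.
\end{thm}

The starting point is that \eqref{LE} is the reverse chordal Loewner equation.
The two ends of a half-orbit hit the driving function $W$ at the same time, so the half-return map is the conformal welding of the Loewner trace.
The real form of \eqref{LE} is due to Filippov \cite{Fil}, and it underlies the recent limit cycle bounds in \cite{OAI,CCT,Feng}.
The description of a welding by hitting times is due to Marshall and Rohde \cite{MR} and Lind \cite{Lind}; see also \cite{MM}.
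It is classical that a removable curve is determined by its welding, and that uniqueness is tied to the conformal type of the welded surface \cite{Oik}.
Our counterexample is modeled on the spiral traces of Lind, Marshall and Rohde \cite{LMR}.
We have not found the link between the two subjects in the literature.
The main work is at the equilibrium, which corresponds to the tip of the trace and where the known slit criteria do not apply.

Section 2 describes the real and complex solutions of \eqref{LE}. Section 3 treats uniqueness, non-uniqueness and existence for half-return maps. The main results are proved in section 4. Section 5 gives examples and section 6 contains concluding remarks.

\section{Real and complex orbits of equation \eqref{LE}}

From now on a {\it profile} is any continuous function $W$ on $[0,T]$ which vanishes at $0$ and is locally Lipschitz on $(0,T]$. By {\bf (H)}, $W_\pm$ have these properties. Put $M(t)=\max_{[0,t]}|W|$.

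\begin{lm}\label{lm-real}
For each $t\in(0,T]$, equation \eqref{LE} has exactly two real solutions $y_t^-<W<y_t^+$ on $(0,t)$ which tend to $W(t)$ as $z\to t$.
They satisfy $|y_t^\pm|\le M(t)+\sqrt{2t}$ and have limits
\[
p(t):=y_t^+(0^+)\ge0\ge q(t):=y_t^-(0^+).
\]
For fixed $s>0$, the functions $t\mapsto\pm y_t^\pm(s)$ are continuous and strictly increasing on $[s,T]$, where $y_s^\pm(s)=W(s)$.
The same holds for $p$ and $-q$ on $(0,T]$ if $p>0>q$ there.
\end{lm}

\begin{proof}
Extend $W$ by a constant beyond $T$, and let $z(y)$ solve $\mathrm{d}z/\mathrm{d}y=W(z)-y$ with $z(W(t))=t$.
While $z>0$, the function $N(y)=W(z(y))-y$ is locally Lipschitz, and locally $|N'+1|\le C|N|$ almost everywhere.
So $N$ passes from positive to negative values at each zero, and has only one zero.
The two monotone branches of $z(y)$ give $y_t^\pm$.
Since $|\mathrm{d}z/\mathrm{d}y|\ge|y|-M(t)$, both reach $z=0$ within the stated bound.
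The rest is uniqueness and continuous dependence, applied to this equation for $z>0$ and to \eqref{LE} near the points $(0,y)$ with $y\ne0$.
\end{proof}

Thus $W$ is monodromic when $p>0>q$ on $(0,T]$, and only small $t$ matter. In that case the {\it half-return map} $\phi$ is defined on $(0,p(T)]$ by
\[
\phi(p(t))=q(t).
\]
Let $\phi_\pm$ be the half-return maps of $W_\pm$. The Poincar\'e map of \eqref{L} is $\phi_-^{-1}\circ\phi_+$. Hence $O$ is a center if and only if both profiles are monodromic and $\phi_+=\phi_-$ near $0$.

For a solution $w=\xi+i\eta$ in $\HH$,
\begin{equation}\label{xieta}
\xi'=-\frac{\xi-W}{|w-W|^2},\qquad \eta'=\frac{\eta}{|w-W|^2}.
\end{equation}
So $\xi$ moves towards $W$, $\eta$ increases, and $(\eta^2)'\le2$. In particular every complex separatrix satisfies
\begin{equation}\label{sepb}
|\xi(z)|\le M(z),\qquad 0<\eta(z)\le\sqrt{2z}.
\end{equation}
For $0\le s\le t\le T$, the flow from $s$ to $t$ is a univalent map $h_{s,t}:\HH\to\HH$ with
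\begin{equation}\label{norm}
h_{s,t}(w)=w-(t-s)/w+O(w^{-2})\quad\mbox{as }w\to\infty.
\end{equation}
We use the following known facts. The Loewner time of the cited papers is $z/2$.
\begin{description}
\item[(F1)] \cite{MR,Lind} If $|W(z_1)-W(z_2)|\le c|z_1-z_2|^{1/2}$ on $[s,t]$ with $c<\sqrt8$, then $h_{s,t}(\HH)$ is $\HH$ minus a quasiarc which meets $\RR$ only at one endpoint.
\item[(F2)] \cite{LV} A homeomorphism of a plane domain which is conformal off a quasiarc is conformal.
\item[(F3)] \cite{Pom} If $\Phi(w)=w+\sum_{n\ge1}c_n(w-\xi)^{-n}$ is univalent for $|w-\xi|>R$, then $|c_n|\le R^{n+1}$, and the omitted set lies in $|w-\xi|\le2R$. Consequently $|\Phi(w)-w|\le3R$ on any domain containing $|w-\xi|>R$ on which $\Phi$ is univalent.
\item[(F4)] (Loewner's theorem, \cite[Section 4.1]{Law}) Let $\Gamma$ be a simple curve on $(0,T]$ with $\Gamma(T)\in\RR$ and $\Gamma((0,T))\subset\HH$. Let $k_s(w)=w+c(s)/w+O(w^{-2})$ map $\HH\setminus\Gamma([s,T))$ conformally onto $\HH$. Then $c$ is continuous and strictly decreasing, and $U(s)=k_s(\Gamma(s))$ is continuous. In the parameter $z={\rm const}-c(s)$, the functions $s\mapsto k_s(\omega)$ solve \eqref{LE} with $U$ in place of $W$. If $\Gamma$ is a regular analytic arc, then $U$ is analytic in $z$ for $0<s<T$ \cite{EE}.
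\end{description}

\begin{lm}\label{lm-slit}
For $0<s<t\le T$, the map $h_{s,t}$ extends continuously to $\overline\HH$.
The curve $\gamma_t(r)=h_{r,t}(W(r))$, $0<r\le t$, is continuous and simple, and lies in $\HH$ for $r<t$.
Moreover $h_{s,t}(\HH)=\HH\setminus\gamma_t([s,t))$, and the only fibers of $h_{s,t}$ with more than one point are
\[
h_{s,t}^{-1}(\gamma_t(r))=\{y_r^+(s),\,y_r^-(s)\},\qquad s<r\le t.
\]
\end{lm}

\begin{proof}
Since $W$ is Lipschitz on $[s,T]$, {\bf (F1)} applies on all sufficiently short subintervals. First let $[s,t]$ be such an interval.
By Carath\'eodory's theorem $h_{s,t}$ extends continuously. The tip of the slit has one preimage, and each other point of the slit has two.
Real solutions starting outside $J=[y_t^-(s),y_t^+(s)]$ exist up to time $t$, and they map $\RR\setminus J$ bijectively onto $\RR\setminus\{W(t)\}$.
So $J$ is mapped onto the slit.
The identity $h_{s,t}=h_{r,t}\circ h_{s,r}$ shows that both points $y_r^\pm(s)$ are mapped to $\gamma_t(r)$.
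By Lemma \ref{lm-real} these pairs exhaust $J\setminus\{W(s)\}$. Hence $W(s)$ is mapped to the tip.

A general $h_{s,t}$ is a composition of finitely many such maps. In $h_{r,t}\circ h_{s,r}$ the slit of $h_{s,r}$ starts at $W(r)$, which $h_{r,t}$ sends to its own tip. So the slits join into one simple arc.
\end{proof}

Write $h=h_{0,T}$ and $\gamma=\gamma_T$. Let $A$ be the set of values at $z=T$ of the complex separatrices.

\begin{lm}\label{lm-A}
Let $W$ be monodromic.
\begin{description}
\item[(a)] $A$ is a nonempty compact connected set, and $\HH$ is the disjoint union of $h(\HH)$, $\gamma((0,T))$ and $A$.
\item[(b)] $h$ extends to a proper continuous map of $\overline\HH\setminus\{0\}$ onto $\overline\HH\setminus A$. Its only fibers with more than one point are $h^{-1}(\gamma(t))=\{p(t),q(t)\}$, $0<t\le T$.
\item[(c)] Near each point of $\gamma((0,T))$, the complement of $h(\HH)$ is a conformal image of a piece of a quasiarc.
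\end{description}
\end{lm}

\begin{proof}
Let $\omega\in\HH\setminus\gamma((0,T))$. By Lemma \ref{lm-slit}, the solution with $w(T)=\omega$ exists in $\HH$ on all of $(0,T]$.
Equation \eqref{LE} is regular near $(0,w_0)$ for $w_0\neq0$. So either $w(z)\to0$ as $z\to0$, or $w(z)$ has a nonzero limit.
A nonzero limit cannot be real, since the solution is not real. This gives the decomposition of $\HH$.

For $w_0\in\overline\HH\setminus\{0\}$ and small $s$, the map $h_{0,s}$ is holomorphic near $w_0$. Thus $h=h_{s,T}\circ h_{0,s}$ extends continuously to $w_0$.
By monodromy the pairs $\{p(t),q(t)\}$ exhaust $[q(T),p(T)]\setminus\{0\}$. The image and the fibers of $h$ now follow from Lemma \ref{lm-slit}.

Put
\[
B_s=\{w:\ |{\rm Re}\,w|\le M(s)+s,\ 0\le{\rm Im}\,w\le2\sqrt s\},\qquad E_s=h_{s,T}(B_s).
\]
By \eqref{xieta}, $h_{s,t}(B_s)\subset B_t$. So the compact connected sets $E_s$ decrease as $s\downarrow0$.
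By \eqref{xieta} and \eqref{sepb}, $E_s$ contains $A$, the set $\gamma((0,s])$, and the image under $h$ of a punctured neighborhood of $0$ in $\overline\HH$.
Let $\omega\in\overline\HH\setminus A$. As $s\to0$, its one or two preimages under $h_{s,T}$ converge to its preimages under $h$, which are nonzero. Since $B_s$ shrinks to $0$, we get $\omega\notin E_s$ for small $s$.
Therefore $A=\bigcap_sE_s$, which proves {\bf (a)}.
A compact set disjoint from $A$ misses some $E_s$, so its preimage stays away from $0$. It is bounded by \eqref{norm}, and {\bf (b)} follows.

Finally, $\gamma(r)\notin E_s$ for small $s$. Near $\gamma(r)$ the complement of $h(\HH)$ is therefore contained in $\gamma([r_1,r_2))=h_{r_2,T}(\gamma_{r_2}([r_1,r_2)))$, for any short interval with $r_1<r<r_2$. Statement {\bf (c)} follows from {\bf (F1)}.
\end{proof}

\section{Half-return maps and centers of system \eqref{L}}

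We first show that a profile with a single complex separatrix can be recovered from its half-return map.

\begin{pro}\label{pro-uni}
Let $W$ on $[0,T]$ and $\tilde W$ on $[0,\tilde T]$ be monodromic profiles with $p(T)=\tilde p(\tilde T)$ and the same half-return map.
If $W$ has only one complex separatrix, then $T=\tilde T$ and $W=\tilde W$.
\end{pro}

\begin{proof}
By Lemma \ref{lm-A} {\bf (b)}, $h$ and $\tilde h$ are quotient maps of $\overline\HH\setminus\{0\}$ with the same fibers. Hence
\[
\Psi=\tilde h\circ h^{-1}:\ \overline\HH\setminus A\to\overline\HH\setminus\tilde A
\]
is a well-defined homeomorphism, and it maps $\RR$ onto $\RR$.
It is conformal on $h(\HH)$. By Lemma \ref{lm-A} {\bf (c)} and {\bf (F2)}, it is conformal on $\HH\setminus A$.
The set $A$ is one point and $\Psi$ is bounded near it, so the singularity is removable.
By reflection $\Psi$ is entire, and \eqref{norm} gives
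\[
\Psi(w)=w+(T-\tilde T)/w+O(w^{-2}).
\]
By Liouville's theorem $\Psi$ is the identity and $T=\tilde T$. Then
\[
W(T)=h(p(T))=\tilde h(\tilde p(T))=\tilde W(T).
\]
The same argument applies with $T$ replaced by any $t\in(0,T)$ and $\tilde T$ replaced by $\tilde p^{-1}(p(t))$.
\end{proof}

To count the separatrices we use the variable $u=\sqrt{2z}$ and the function $V(u)=W(u^2/2)$. Equation \eqref{LE} becomes
\begin{equation}\label{LEu}
\frac{\mathrm{d}w}{\mathrm{d}u}=-\frac{u}{w-V(u)}.
\end{equation}
It is invariant under simultaneous scaling of $u,w,V$ and under $(w,V)\mapsto(-\bar w,-V)$.
Part {\bf (a)} of the next lemma is a quantitative form of Filippov's condition \cite{Fil}.

\begin{lm}\label{lm-mono}
\begin{description}
\item[(a)] If $|V(u)|\le\mu u$ near $0$ with $\mu<2$, then for small $t$,
$\min\{p(t),-q(t)\}\ge e^{-3/(2-\mu)}\sqrt{2t}$.
\item[(b)] If $|V(u)|\ge2u-Cu^{1+\theta}$ near $0$ for some $C,\theta>0$, then $W$ is not monodromic.
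\end{description}
\end{lm}

\begin{proof}
{\bf (a)} Let $y(u)$ be the upper arc which turns at $u_1=\sqrt{2t}$. Suppose that $p(t)<u_*:=e^{-3/(2-\mu)}u_1$.
The function $r=y/u+\mu$ is positive on $(0,u_1)$, and $0<y-V\le ur$. Hence
\[
ur'=y'-y/u\le-1/r-r+\mu\le\mu-2.
\]
Since $y$ decreases, $r(u_*)<1+\mu<3$. Integration gives $r(u_1)<0$, a contradiction. The bound for $q$ follows by symmetry.

{\bf (b)} We may assume $V>0$ near $0$. Put $\ell(u)=u+u^{1+\delta}$ with $\delta=2\theta/3$. For small $u$ we have $\ell<V$ and
\[
\ell'(V-\ell)\ge u\bigl(1+\delta u^\delta+o(u^\delta)\bigr)>u.
\]
A lower arc satisfies $y'=u/(V-y)$, so $y'<\ell'$ wherever $y=\ell$.
It lies above $\ell$ at its turning point, and hence at all smaller $u$. Thus $q(t)=0$ for small $t$.
\end{proof}

\begin{pro}\label{pro-lp}
Let $W$ be monodromic and let $V$ be Lipschitz near $0$. If
\[
\limsup_{t\to0^+}\frac{\min\{p(t),-q(t)\}}{\sqrt{2t}}>0,
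\]
then $W$ has only one complex separatrix.
\end{pro}

\begin{proof}
Let $K\ge1$ be a Lipschitz constant of $V$. Choose $c\in(0,1]$ and $u_j\to0$ such that $\min\{p,-q\}\ge cu_j$ at $t=u_j^2/2$. Put $\beta=c/(32K^2)$.
We claim that every complex separatrix $w=\xi+i\eta$ satisfies
\begin{equation}\label{lift}
\eta(2u_j)>\beta u_j\quad\mbox{for all large }j.
\end{equation}
By scaling take $u_j=1$. Suppose that \eqref{lift} fails, so that $\eta\le\beta$ on $(0,2]$.
Put $\nu=\xi-V$, $\kappa=1/(2K)$ and $\epsilon=4K\beta=c/(8K)$. Almost everywhere,
\begin{equation}\label{nu}
\nu'=-\frac{u\nu}{\nu^2+\eta^2}-V',\qquad (\nu^2-\eta^2)'=-2u-2\nu V'.
\end{equation}

Firstly, we show that $|\nu(u)|>\kappa u$ on $[\epsilon,1]$.
Suppose that $|\nu(u_*)|\le m:=\kappa u_*$ at some $u_*\in[\epsilon,1]$. Then $m\ge2\beta$.
When $u\in[u_*,2]$ and $|\nu|=m$, we have
\[
\frac{u|\nu|}{\nu^2+\eta^2}\ge\frac{4}{5\kappa}>K.
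\]
By the first equation in \eqref{nu}, $|\nu|\le m$ on all of $[u_*,2]$.
The second then gives $(\nu^2-\eta^2)'\le u_*-2u$. Integrating over $[u_*,2u_*]$, we obtain $\eta(2u_*)^2\ge2u_*^2-m^2>\beta^2$, a contradiction.

Secondly, we compare $w$ with a real arc. By symmetry we may assume $\nu>\kappa u$ on $[\epsilon,1]$.
Let $y$ be the upper arc which turns at $u=1$, and put $d=y-\xi$.
We have $y(0)\ge c$, and $|y'|\le4u/c$ as long as $y\ge c/2$ and $u\le\epsilon$. Also $|\xi(\epsilon)|\le K\epsilon=c/8$ by \eqref{sepb}. Hence $d(\epsilon)\ge c/2$.
As long as $d>0$ we have $y-V>\nu$, and therefore
\[
d'\ge-\frac u\nu+\frac{u\nu}{\nu^2+\eta^2}\ge-\frac{\beta^2}{\kappa^3u^2}.
\]
The total loss on $[\epsilon,1]$ is at most $\beta^2/(\kappa^3\epsilon)=c/16$. So $d(1)>0$.
But $y(1)=V(1)$ gives $d(1)=-\nu(1)<0$. This proves \eqref{lift}.

Thirdly, let $w_1\ne w_2$ be two complex separatrices, with imaginary parts $\eta_1,\eta_2$. Put $\rho=|w_1-w_2|/|w_1-\bar w_2|\in(0,1)$.
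Since $\bar w_2$ also solves \eqref{LEu}, a direct computation gives
\[
\frac{\mathrm{d}}{\mathrm{d}u}\log\rho=-\frac{2u\,\eta_1\eta_2}{|w_1-V|^2|w_2-V|^2}<0.
\]
On $[2u_j,4u_j]$ we have $\eta_i>\beta u_j$ by \eqref{lift}, and $|w_i-V|\le3Ku$ by \eqref{sepb}.
So $\log\rho$ drops by at least a fixed positive amount across each of these intervals. Infinitely many of them are disjoint.
Hence $\log\rho\to+\infty$ as $u\to0$, which contradicts $\rho<1$.
\end{proof}

When there are several separatrices, the trace can be moved by a conformal map without changing its welding. We use the standard rule for this operation.
\begin{description}
\item[(F5)] \cite[Section 4.6.1]{Law} In {\bf (F4)} let $\Gamma=\psi\circ\gamma$, where $\psi$ is conformal near $\gamma((0,T])$ and preserves $\RR$ and $\HH$ there.
Then $\Phi_s=k_s\circ\psi\circ h_{s,T}$ extends holomorphically across the real axis and is $C^1$ in $s$. Moreover $U(s)=\Phi_s(W(s))$, $c'(s)=-\Phi_s'(W(s))^2$, and
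\begin{equation}\label{PDE}
\partial_s\Phi_s(w)=\frac{\Phi_s'(w)}{w-W(s)}-\frac{\Phi_s'(W(s))^2}{\Phi_s(w)-\Phi_s(W(s))}.
\end{equation}
At $w=W(s)$ the right side has a removable singularity, with value $\frac32\Phi_s''(W(s))$.
\end{description}

\begin{pro}\label{pro-def}
Let $W$ be monodromic. Let $D\subset A$ be a compact connected set with more than one point such that $\HH\setminus D$ is connected.
Then there is a monodromic profile $\tilde W$ which has the same half-return map as $W$ and differs from $W$ on every interval $[0,\epsilon]$.
\end{pro}

\begin{proof}
The ring domain $\HH\setminus D$ has finite modulus. It can therefore be mapped conformally onto $\HH$ minus a closed disc, and also onto $\HH$ minus a vertical segment, by maps which preserve $\RR$ and have the form $w+O(1/w)$.
At least one of the two maps is not the identity. Call it $\psi$, and extend it by reflection.

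Apply {\bf (F4)} and {\bf (F5)} to $\Gamma=\psi\circ\gamma$.
The map $\Phi_s(w)=w+O(1/w)$ is univalent off $D_s=h_{s,T}^{-1}(D)$ and its mirror image.
By \eqref{sepb} and {\bf (F3)},
\begin{equation}\label{Phi0}
|\Phi_s(w)-w|\le3\bigl(M(s)+\sqrt{2s}\bigr)\to0\quad\mbox{as }s\to0.
\end{equation}
The curve $\Gamma$ is bounded, so $c(s)$ is bounded. We may therefore define
\begin{equation}\label{new}
\zeta(s)=\int_0^s\Phi_r'(W(r))^2\,\mathrm{d}r,\qquad \tilde W(\zeta(s))=U(s)=\Phi_s(W(s)).
\end{equation}
The function $U$ is locally Lipschitz on $(0,T]$, with
\begin{equation}\label{Uprime}
U'=\Phi_s'(W)\,W'+\tfrac32\Phi_s''(W)\quad\mbox{almost everywhere},
\end{equation}
and $U(0^+)=0$ by \eqref{Phi0}. Thus $\tilde W$ is a profile.

By \eqref{PDE}, $\Phi_s$ carries solutions for $W$ to solutions for $\tilde W$ in the time $\zeta$.
The real solutions $\Phi_s(y_t^\pm(s))$ tend to $U(t)$ as $s\to t$. By \eqref{Phi0} they tend to $p(t)$ and $q(t)$ as $s\to0$. Hence
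\[
\tilde p(\zeta(t))=p(t),\qquad \tilde q(\zeta(t))=q(t).
\]
So $\tilde W$ is monodromic and has the same half-return map.

Suppose that $\tilde W=W$ on some $[0,\epsilon]$. As $p$ is strictly increasing, $\zeta(s)=s$ for small $s$.
For $w\in\HH$, the functions $\Phi_s(h_{0,s}(w))$ and $h_{0,s}(w)$ then solve the same initial value problem. So $\Phi_s$ is the identity for small $s$.
It follows that $\psi=k_s^{-1}\circ h_{s,T}^{-1}$, and the right side is holomorphic near $D$.
Thus $\psi$ is entire and equals the identity, a contradiction.
\end{proof}

Next we give an explicit profile with many separatrices. For $L\ge15$ put $\eta=e^{-L}$ and
\begin{equation}\label{ex}
z=\frac{\eta^2}{2}\Bigl(L^2+L+\frac32\Bigr),\qquad W=\eta(2L+1).
\end{equation}
Since $\mathrm{d}z/\mathrm{d}\eta=\eta(1+L^2)$, this defines a profile on $[0,T]$, where $T$ corresponds to $L=15$. It satisfies
\begin{equation}\label{exV}
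u=\eta\sqrt{L^2+L+3/2},\qquad V'(u)=\frac{(2L-1)\sqrt{L^2+L+3/2}}{1+L^2}\to2\quad\mbox{as }u\to0.
\end{equation}

\begin{pro}\label{pro-ex}
The profile \eqref{ex} is monodromic, and its set $A$ contains a closed disc $D$.
For this $D$, the profile $\tilde W$ of Proposition \ref{pro-def} has the following properties.
The function $\tilde V(u)=\tilde W(u^2/2)$ is $C^\infty$ for small $u>0$, $\tilde V'(0^+)=2$, and
\begin{equation}\label{symb}
|(u\partial_u)^jV|+|(u\partial_u)^j\tilde V|\le C_ju\quad\mbox{near }0,\qquad j=0,1,2,\dots
\end{equation}
\end{pro}

\begin{proof}
The substitution $w=\eta(L+1+r)$ gives $w-W=\eta(r-L)$, and it turns \eqref{LE} into
\begin{equation}\label{req}
\frac{\mathrm{d}r}{\mathrm{d}L}=-\frac{1+r^2}{L-r}.
\end{equation}
Upper arcs decrease, so $p(t)\ge W(t)>0$.
Suppose that $q(t)=0$. Lower arcs increase, so $y_t^-\ge0$, and $-(L+1)\le r<L$ for all large $L$.
By \eqref{req}, the derivative of $\arctan r$ is then at most $-1/(2L+1)$. This is impossible for a bounded function. So $W$ is monodromic.

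For $r\in\HH$ put $\chi=(r-i)/(r+i)$. By \eqref{req},
\[
\frac{\mathrm{d}}{\mathrm{d}L}\log|\chi|=\frac{2\,{\rm Im}\,r}{|L-r|^2}.
\]
As long as $|\chi|\le1/2$ we have $|r|\le3$, and the right side is at most $6/(L-3)^2$. The integral of this bound over $[15,\infty)$ is $1/2$, and $e^{1/2}/4<1/2$.
So a solution with $|\chi|\le1/4$ at $L=15$ stays in $\HH$ with $|r|\le3$ for all $L\ge15$. It is therefore a complex separatrix.
These initial values form a closed disc $D\subset A$.

The set $D_s$ and its mirror image lie in $|w-\eta(L+1)|\le3\eta$. The point $W(s)$ is at distance $\lambda:=\eta L$ from the center of this disc.
By the coefficient bound in {\bf (F3)},
\begin{equation}\label{Theta}
\Theta_L(\tau):=\frac{\Phi_s(W+\lambda\tau)-W}{\lambda}=\tau+O(L^{-2})\quad\mbox{uniformly for }|\tau|<1/2.
\end{equation}
Cauchy's estimates give $\Phi_s'(W)=1+O(L^{-2})$ and $\Phi_s''(W)=O(\lambda^{-1}L^{-2})$.
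Hence $\tilde u:=\sqrt{2\zeta(s)}=u(1+O(L^{-2}))$. Since $u\sim\lambda$, formulas \eqref{new} and \eqref{Uprime} yield
\[
\tilde V'(\tilde u)=\tilde u\,\frac{\Phi_s'(W)V'(u)/u+\frac32\Phi_s''(W)}{\Phi_s'(W)^2}=V'(u)+O(L^{-2})\to2.
\]
Smoothness and \eqref{symb} are proved in the Appendix.
\end{proof}

Finally we construct a profile from its half-return map.

\begin{pro}\label{pro-real}
Let $\phi$ be real analytic on $(0,P)$ with $\phi'<0$ and $\phi(0^+)=0$, and let $0<P_1<P$.
There is a monodromic profile, analytic for $z>0$, whose half-return map on $(0,P_1]$ is $\phi$.
\end{pro}

\begin{proof}
Fix $P_1<P_2<P_3<P$. Glue the boundary point $y$ of $\HH$ to $\phi(y)$ for $0<y<P_3$.
A chart at such a point is given by the identity near $y$ and by the analytic continuation of $\phi^{-1}$ near $\phi(y)$.
The result is a doubly connected Riemann surface. One of its ends is bordered by the two remaining rays and $\infty$.
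Map the surface conformally onto $\HH$ minus a point or a closed disc, so that this border goes to $\RR\cup\{\infty\}$.
Normalize the restriction $h$ of this map to $\HH$ by $h(w)=w+O(1/w)$.

The seam $\Gamma(y)=h(y)=h(\phi(y))$ is a regular analytic arc.
Near the junction of the two rays the border is straight in the coordinate $\sqrt{w-P_3}$. By reflection, $\Gamma(y)$ tends to a real point as $y\to P_3$.
So {\bf (F4)} applies, with parameter $y$.

The map $k_y\circ h$ extends by reflection to a univalent function on $\CC\setminus[\phi(y),y]$. Write it as $w-z(y)/w+O(w^{-2})$, so that $z(y)={\rm const}-c(y)$.
By {\bf (F3)}, as $y\to0$ we have $z(y)\to0$, $k_y\circ h\to{\rm id}$ uniformly, and $U(y)\to0$.
Thus $W(z(y))=U(y)$ defines a profile on $[0,z(P_2)]$ which is analytic for $z>0$. Its flow maps are $k_{y_2}\circ k_{y_1}^{-1}$.

Let $0<y<y_0\le P_1$ and $t=z(y_0)$.
The values of $k_y\circ h$ at $y_0$ and at $\phi(y_0)$ are the two preimages, under $k_{P_2}\circ k_y^{-1}$, of the slit point $k_{P_2}(\Gamma(y_0))=\gamma(t)$.
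By Lemma \ref{lm-slit} they equal $y_t^+(z(y))$ and $y_t^-(z(y))$. Letting $y\to0$ gives $p(t)=y_0$ and $q(t)=\phi(y_0)$.
\end{proof}

\section{Proofs of Theorems \ref{mr1}--\ref{mr4}}

We begin with Theorem \ref{mr2}, from which Theorem \ref{mr1} follows.

\noindent{\bf Proof of Theorem \ref{mr2}.}
A complex separatrix exists by Lemma \ref{lm-A} {\bf (a)}.

{\bf (a)} If $W_+=W_-$ on $[0,T]$, both profiles are monodromic and $\phi_+=\phi_-$ on $(0,p_+(T)]$. So the orbits in question are closed.
Conversely, suppose that they are closed. Then $W_-$ is monodromic. Moreover $p_+(T)=p_-(\tilde T)$ for some $\tilde T$, and $\phi_+=\phi_-$ up to this value.
Proposition \ref{pro-uni} gives $\tilde T=T$ and $W_+=W_-$ on $[0,T]$. Taking $T$ small gives the statement about centers.

{\bf (b)} By Lemma \ref{lm-A}, $A$ is a compact connected set with more than one point, and $\HH\setminus A$ is connected.
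Apply Proposition \ref{pro-def} to $W_+$ with $D=A$, and put $F(x)=\tilde W(G(x))$ for small $x<0$.
Then {\bf (H)} holds near $0$ and $\phi_+=\phi_-$, while the profiles differ on every interval $[0,\epsilon]$. \hfill$\Box$

\noindent{\bf Proof of Theorem \ref{mr1}.}
The change $(x,t)\mapsto(-x,-t)$ exchanges the two profiles, so we may assume that the hypothesis concerns $W_+$.
By Lemma \ref{lm-mono} {\bf (a)} and Proposition \ref{pro-lp}, $W_+$ is monodromic and has one complex separatrix. Apply Theorem \ref{mr2} {\bf (a)}. \hfill$\Box$

\noindent{\bf Proof of Corollary \ref{cor1}.}
Note that $V'(u)=uf(x)/g(x)$ almost everywhere, with $u=\sqrt{2G(x)}$.

{\bf (a)} For the two profiles, $V'(0^+)=\pm f(0)/\sqrt{g'(0)}$. If $f(0)=0$, Theorem \ref{mr1} applies.
If $f(0)\ne0$, then \eqref{C} fails. In this case there is no center, because $G(x)+y^2/2$ has derivative $-gF$ and is strictly monotone along orbits near $O$.

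{\bf (b)} On the side where $g$ has a nonzero limit, $V'(u)=O(u)$. So Theorem \ref{mr1} applies.

{\bf (c)} Sufficiency is clear. Suppose that $O$ is a center, so that the profile is monodromic.
If $G$ vanishes to order $m$ on the given side, then $(2G)^{1/m}$ is a smooth coordinate there. Hence $V(u)=\mathcal F(u^{2/m})$ with $\mathcal F$ smooth.
Let $k\le\infty$ be the order of $\mathcal F$ at $0$. If $2k>m$, then $V'(0^+)=0$.
Otherwise $V(u)=cu^{2k/m}(1+O(u^{2/m}))$ with $c\ne0$. Lemma \ref{lm-mono} {\bf (b)} then forces $2k=m$ and $|c|<2$, and so $V'(0^+)=c$.
In both cases Theorem \ref{mr1} gives \eqref{C}. \hfill$\Box$

\noindent{\bf Proof of Theorem \ref{mr3}.}
Take $V$ and $\tilde V$ from Proposition \ref{pro-ex}. For $u(x)=|x|$, $|x|^{k+1}$ or $e^{-1/x^2}$, put $G=u^2/2$, $g=G'$ and
\[
F(x)=V(u(x))\ \mbox{ for }x\ge0,\qquad F(x)=\tilde V(u(x))\ \mbox{ for }x\le0.
\]
The profiles are $W$ and $\tilde W$. So $O$ is a center and \eqref{C} fails in every neighborhood of $0$.
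In the first case $g(x)=x$ and $f(0^\pm)=\pm2$.
In the second, \eqref{symb} gives $F^{(j)}(x)=O(|x|^{k+1-j})$, so $F\in C^k$.
In the third, $g(x)=2x^{-3}e^{-2/x^2}$, and \eqref{symb} shows that every derivative of $F$ tends to $0$ at $0$. \hfill$\Box$

\noindent{\bf Proof of Theorem \ref{mr4}.}
Apply Proposition \ref{pro-real} to $\phi=-\Pi$. Put $F(x)=W(x^2/2)$ for $x>0$ and $F=0$ for $x\le0$.
Then $\phi_-(y)=-y$, so $\phi_-^{-1}\circ\phi_+=\Pi$. \hfill$\Box$

\section{Examples and discussions}

\begin{exmp}
{\rm Let $f(x)=x+e^{-1/x^2}\sin(1/|x|)$ and $g(x)=x$.
All Lyapunov constants vanish, and the even part of $f$ changes sign in every neighborhood of $0$.
By Corollary \ref{cor1} {\bf (a)}, $O$ is not a center.}
\end{exmp}

\begin{exmp}
{\rm Consider the biased relay oscillator $\ddot x+f(x)\dot x+{\rm sgn}(x)-a=0$, where $|a|<1$ and $f$ is bounded and measurable.
By Corollary \ref{cor1} {\bf (b)}, $O$ is a center if and only if $F(z/(1-a))=F(-z/(1+a))$ for all small $z>0$.}
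\end{exmp}

\begin{exmp}
{\rm In \eqref{SD} take $a>1$, and replace $\delta(x^2+b)$ by any continuous function $f$.
The equilibrium $x=a+1$ is a center if and only if $f$ is odd about $a+1$ near that point.
In that case, Theorem \ref{mr1} shows that the period annulus reaches $x_*<a+1$ if and only if $F(\sigma(x))=F(x)$ on $[x_*,a+1]$, where
\[
\sigma(x)=\begin{cases}2(a+1)-x,&0\le x\le a+1,\\ a+1+\sqrt{(x-a+1)^2+4a},&x<0.\end{cases}
\]
Suppose that $f$ is odd about $a+1$ on all of $\RR$. For $x<0$ the condition becomes $F(x)=F(2a+2-\sigma(x))$, and $x<2a+2-\sigma(x)<0$.
Iteration gives $F(x)=F(0)$.
So the orbit grazing $x=0$ is exactly the outer boundary of the period annulus, unless $f$ vanishes on some interval $[-\epsilon,0]$.}
\end{exmp}

\begin{rem}
{\rm Suppose that both functions $W_\pm(u^2/2)$ are Lipschitz and that $O$ is a center violating \eqref{C}.
By Propositions \ref{pro-uni} and \ref{pro-lp}, its closed orbits become infinitely flat near $O$: the smaller of their two intercepts on the $y$-axis is $o(\sqrt{\max G})$.}
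\end{rem}

\section{Conclusions}

Under {\bf (H)}, a monodromic half of a Li\'enard system is determined by its half-return map exactly when it has one complex separatrix.
This resembles Weyl's alternative between the limit point and limit circle cases.
The first case contains the Lipschitz systems with subcritical damping and the smooth monodromic systems with non-flat restoring force. For them Cherkas' criterion holds on the whole period annulus.
The second case occurs at critical damping and produces centers which violate the criterion.

We have not obtained new upper bounds for the number of limit cycles. By Theorem \ref{mr4}, such bounds cannot follow from the Li\'enard form alone.
We have also not treated functions $F$ that are merely continuous away from the origin.

\section*{Appendix}

We prove the smoothness of $\tilde V$ and the bounds \eqref{symb}.
Call a function of large $L$ {\it tame} if it is $C^\infty$ and it and all its derivatives are bounded.
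From \eqref{ex} and $\lambda=\eta L$,
\[
\frac{z_L}{\lambda^2}=-(1+L^{-2}),\qquad \frac{W_L}{\lambda}=-(2-L^{-1}),\qquad \frac{\lambda_L}{\lambda}=-(1-L^{-1}).
\]
These three functions are tame. In terms of the function $\Theta=\Theta_L$ in \eqref{Theta}, with primes denoting derivatives in $\tau$, equation \eqref{PDE} reads
\[
\partial_L\Theta=\frac{z_L}{\lambda^2}\,\frac{\Theta'(\tau)\Delta(\tau)-\Theta'(0)^2}{\tau\Delta(\tau)}+\frac{W_L}{\lambda}(\Theta'-1)+\frac{\lambda_L}{\lambda}(\tau\Theta'-\Theta).
\]
Here $\Delta(\tau)=(\Theta(\tau)-\Theta(0))/\tau=1+O(L^{-2})$, and the numerator in the first term vanishes at $\tau=0$.

Suppose that $\Theta$ has $j$ bounded continuous derivatives in $L$, uniformly on a disc about $\tau=0$.
By Cauchy's estimates the right side has the same property on any smaller disc. So $\Theta$ has $j+1$ such derivatives there.
The case $j=0$ is \eqref{Theta}. Induction with radii $\frac14+2^{-j-2}$ shows that $\Theta_L(0)$ and $\Theta_L'(0)$ are tame.

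Hence $U/\lambda=2+L^{-1}+\Theta_L(0)$ is tame. The function $Z=\zeta/\lambda^2$ tends to $1/2$ and satisfies
\[
Z_L=-(1+L^{-2})\Theta_L'(0)^2+2(1-L^{-1})Z,
\]
so it is tame as well. It follows that
\[
\frac{\tilde V(\tilde u)}{\tilde u}=\frac{U/\lambda}{\sqrt{2Z}}\qquad\mbox{and}\qquad\frac{\mathrm{d}\log\tilde u}{\mathrm{d}L}=-\frac{(1+L^{-2})\Theta_L'(0)^2}{2Z}
\]
are tame, and the second tends to $-1$.
Thus $\tilde V(\tilde u)/\tilde u$ is smooth and has bounded derivatives of all orders with respect to $\log\tilde u$. This is \eqref{symb} for $\tilde V$.
The same computation with $\Theta_L(\tau)=\tau$ gives it for $V$.

\end{document}
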